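\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{An optimal degree version of the Burr--Erd\H{o}s conjecture on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katz, Pavez-Sign\'e and Skokan recently answered a question of Schelp. They showed that every large blue/red coloured graph with $N=2n-1$ vertices and minimum degree at least $\lfloor 3N/4\rfloor$ contains a monochromatic copy of each $n$-vertex tree of bounded maximum degree. We prove that the same hypotheses suffice for maximum degree up to $cn/\log n$. More generally, $N=2n-2+s$ vertices suffice for maximum degree up to $cn/\log(2N/s)$, which is optimal up to the value of $c$ for every $s\ge1$. We also settle the three problems raised in their paper. In particular, for trees of maximum degree $\Delta$ and hosts on $2n-2$ vertices, the minimum degree needed is $3N/4+\Theta(\Delta)$.
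\end{abstract}

\section{Introduction}

We write $G\to H$ if every blue/red colouring of the edges of $G$ contains a monochromatic copy of $H$. The Ramsey number $R(H)$ is the least $N$ with $K_N\to H$. In 1976, Burr and Erd\H{o}s~\cite{BE} conjectured that the star has the largest Ramsey number among all $n$-vertex trees $T$, so that in particular $R(T)\le 2n-2$. Zhao~\cite{Zhao} proved this bound for large $n$, and the conjecture now follows from the recent proof of the Erd\H{o}s--S\'os conjecture (see~\cite{RS}). If $T$ has bipartition classes of sizes $t_1\ge t_2$ and maximum degree at most $cn$, then $R(T)=\max\{t_1+2t_2,2t_1\}-1$. This was shown by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}, after an asymptotic result of Haxell, \L uczak and Tingley~\cite{HLT}.

Li, Nikiforov and Schelp~\cite{LNS} and Schelp~\cite{Schelp} asked when the complete host can be replaced by any graph of large minimum degree. For paths and cycles the right proportion is $3/4$ (see~\cite{BKLL,BLSSW,GS}). Schelp asked whether the same holds for bounded-degree trees in hosts on $(2+\eps)n$ vertices. Katz, Pavez-Sign\'e and Skokan gave the following answer.

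\begin{theorem}[{\cite[Theorem 1.3]{KPS}}]\label{thm:KPS}
Fix $\Delta$ and let $n$ be large. If $|G|=2n-1$ and $\delta(G)\ge\lfloor3|G|/4\rfloor$, then $G\to T$ for every $n$-vertex tree $T$ with $\Delta(T)\le\Delta$.
\end{theorem}

They also proved two variants for $|G|=2n-2$. One assumes $\delta(G)\ge\lfloor 3|G|/4\rfloor+C$, with $C$ polynomial in $\Delta$. The other assumes $\delta(G)\ge(3/2+\gamma)n$ and allows $\Delta(T)\le n^{\alpha}$ for some small $\alpha>0$. They left three problems open:
\begin{enumerate}[label=(\alph*)]
\item Can one take $C=0$, or at least $C=\Delta^{1+o(1)}$?
\item Can $n^\alpha$ be replaced by $cn/\log n$?
\item Does minimum degree $\lfloor3|G|/4\rfloor+C_\Delta$ suffice when $|G|=\max\{t_1+2t_2,2t_1\}-1$?
\end{enumerate}

Our main result keeps the exact degree condition of Theorem~\ref{thm:KPS} and finds the largest possible order of $\Delta(T)$, for every size of the host.

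\begin{theorem}\label{thm:main}
There is $c>0$ such that the following holds for all positive integers $n$ and $s$. If $G$ has $N=2n-2+s$ vertices and $\delta(G)\ge\lfloor3N/4\rfloor$, then $G\to T$ for every $n$-vertex tree $T$ with
\[\Delta(T)\le \frac{cn}{\log(2N/s)}.\]
\end{theorem}

Thus Theorem~\ref{thm:KPS} holds with $\Delta$ of order $n/\log n$, and Schelp's question has a positive answer even for trees of linear maximum degree. The next two results concern smaller hosts. The second of them answers~(b).

\begin{theorem}\label{thm:linear}
For every $\Delta$ there are $\eps>0$ and $n_0$ such that the following holds for $n\ge n_0$. If $|G|\ge(2-\eps)n$ and $\delta(G)\ge3|G|/4+2000\Delta$, then $G\to T$ for every $n$-vertex tree $T$ with $\Delta(T)\le\Delta$.
\end{theorem}

\begin{theorem}\label{thm:slack}
For every $\gamma>0$ there is $c>0$ such that the following holds. If $|G|=2n-2$ and $\delta(G)\ge(3/2+\gamma)n$, then $G\to T$ for every $n$-vertex tree $T$ with $\Delta(T)\le cn/\log n$.
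\end{theorem}

The following examples show that Theorem~\ref{thm:main} is optimal up to the constant $c$ (for $s>\eps n$ its bound is already linear) and fails for $s=0$. Together with Theorem~\ref{thm:linear}, they show that the best constant in~(a) is $C=\Theta(\Delta)$. They also answer~(c) in the negative.

\begin{proposition}\label{prop:examples}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item There are $C,\eps>0$ such that, for large $n$ and every $1\le s\le\eps n$, Theorem~\ref{thm:main} fails with $C$ in place of $c$.
\item For every $\Delta\ge1000$ there are arbitrarily large trees $T$ with $\Delta(T)\le\Delta$, and graphs $G\not\to T$, with $|G|=2|T|-2$ and $\delta(G)\ge3|G|/4+\Delta/100$.
\item For every $C$ and every large enough complete ternary tree $T$, there is $G\not\to T$ with $|G|=\max\{t_1+2t_2,2t_1\}-1$ and $\delta(G)\ge3|G|/4+C$.
\end{enumerate}
\end{proposition}

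\begin{proof}
(i) We keep track of $s$ in the example of~\cite{KPS}, which goes back to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. Split the vertices of the random graph $G(N,0.9)$ into two halves. Colour the edges inside the halves blue and the others red. Let $K=\lfloor\frac1{10}\log(n/s)\rfloor$, and let $T$ have a root with $K$ children, among which the other vertices are shared evenly as leaves. In a monochromatic copy of $T$, some $K$ vertices dominate all but at most $s+K+1$ vertices of one half. A given $K$-set is expected to miss at least $(n-1-K)10^{-K}\ge n^{3/4}s^{1/4}/2\ge2(s+K+1)$ vertices of each half. By Chernoff's bound and a union bound, with high probability there is no such copy and $\delta(G)\ge3N/4$.

For (ii) and (iii), take disjoint sets $V_{00},V_{01},V_{10},V_{11}$ of size $k$ and $J_0,J_1$ of sizes $j_0,j_1\le k$. Make each set $V_{i0}\cup V_{i1}\cup J_i$ a red clique. Join the two cliques by all blue edges, except those between $V_{00}$ and $V_{11}$, between $V_{01}$ and $V_{10}$, and between $J_0$ and $J_1$. Then $\delta(G)=3|G|/4+(j_0+j_1)/4-1$. Our red cliques will have fewer than $n=|T|$ vertices. The blue graph is bipartite, and deleting $J_0\cup J_1$ leaves two copies of $K_{k,k}$. So a blue copy of $T$ gives an independent set $J\subseteq V(T)$ with $|J|\le j_0+j_1$, and a division of the components of $T-J$ into two groups, each having at most $k$ vertices in the larger class of $T$.

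(ii) Let $D$ be the largest odd integer at most $\Delta/5$. Take a root with $D$ children, each having $D$ children. Make each grandchild the root of a complete $(\Delta-1)$-ary tree of the same large height. Each of these $D^2$ trees has at least $(1-2/\Delta)n/D^2$ vertices in the larger class. Choose $j_0=j_1\in[D/8-2,D/8]$ and $k$ with $2k+j_0=n-1$, so that $|J|\le D/4$.

If the root is in $J$, then its children are not, and one group contains at least $D(D+1)/2-D/4$ of the $D^2$ trees. Otherwise the group of the root contains at least $3D^2/4$ of them. In both cases some group has at least $(1+\frac1{2D})(1-\frac2\Delta)\frac n2>k$ vertices in the larger class, a contradiction.

(iii) Here $t_1\ge2t_2$. Take $|G|=2t_1-1$ and $j_0=j_1+1$, with $j_1\ge2C+2$ bounded. Each group then has $t_1/2+O(1)$ vertices in the larger class. The indicator function of a group is a signed sum of boundedly many indicator functions of full subtrees. A full subtree rooted at depth $i$ has $3^{-i}t_1+O(1)$ vertices in the larger class. So $1/2$ is within $O(1/t_1)$ of a sum of boundedly many numbers from $\{0\}\cup\{\pm3^{-i}:i\ge0\}$. These sums form a compact set that does not contain $1/2$, which is a contradiction for large $T$.
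\end{proof}

Like the proofs in~\cite{KPS}, ours use stability. However, the connected matchings of \L uczak~\cite{Luczak} used there are not enough for us, since almost all of $T$ may lie within distance two of one vertex. We instead look for matchings that start in the second neighbourhoods of two adjacent clusters. When there is none, we show that one colour almost splits along a partition into two halves. We then choose a set of vertices of large degree in each half. Either one of these sets reaches half of all the vertices in two steps, and we embed $T$ by absorption, or some vertex has very large degree in the other colour and can be used to cut $T$. Two kinds of trees leave no room to spare and are treated separately. For one of them we embed most of $T$ in both colours at once, and show that Hall's condition for the remaining leaves cannot fail in both.

Our way of cutting trees comes from work on the Loebl--Koml\'os--S\'os conjecture (see~\cite{HP}), and embeddings built around an edge of the reduced graph appear in~\cite{HLT,HP,MPY}. Absorption by switching is taken from~\cite{BMPP,KM,KPS}, and the exchange argument in Lemma~\ref{lem:dense} follows Sauer and Spencer~\cite{SS}.

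Section~\ref{sec:prelim} contains our conventions and tools, and Section~\ref{sec:reg} the embedding lemmas based on regularity. We prove stability in Section~\ref{sec:stab} and analyse the extremal colourings in Section~\ref{sec:ext}. The theorems are deduced in Section~\ref{sec:final}, and Section~\ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Each theorem is proved by contradiction, starting from a sequence of coloured graphs $G$ and trees $T$ with $n=|T|\to\infty$. From now on we assume that
\begin{equation}\label{star}\tag{$\star$}
\parbox{0.87\linewidth}{$N=|G|=(2+o(1))n$, each vertex is non-adjacent to at most $m<N/4$ other vertices, $\Delta=\Delta(T)=o(n)$, and $G$ has no monochromatic copy of $T$.}
\end{equation}
The bound on $m$ is equivalent to $\delta(G)\ge\lfloor3N/4\rfloor$. We take limits along a fixed non-principal ultrafilter, which saves us from repeatedly passing to subsequences. Thus every bounded quantity has a limit. Constants do not depend on $n$, and $a\ll b$ means that the constant $a$ is small enough in terms of $b$. We omit inessential roundings.

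The \emph{weight} of a set $X$ of vertices of $G$ or $T$ is $w(X)=|X|/n$. We write $a\approx b$, $a\lesssim b$ and $a\prec b$ if the limit of $a-b$ is zero, non-positive and negative, respectively. \emph{Degrees compared in this notation are divided by $n$.} For example, every vertex has degree $\gtrsim3/2$. Statements about all vertices or all sets are uniform, since they apply to the worst choice for each $n$.

In a given colour, $\G(x)$ is the neighbourhood of $x$. We put $\G(X)=\bigcup_{x\in X}\G(x)$ and $\G^2(x)=\G(\G(x))$. The graph between two sets, which need not be disjoint, is \emph{almost complete} if each vertex of either set is adjacent to all but $o(n)$ vertices of the other.

\subsection{Probabilistic tools}
We use the following form of Azuma's inequality.

\begin{lemma}\label{lem:azuma}
Let $\xi_1,\xi_2,\ldots\in\{0,1\}$ be revealed in turn by a random process, each being $1$ with conditional probability at least $p$. If $0\le a_i\le D$ and $\sum a_i\le2n$, then for $\kappa>0$,
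\[\textstyle\mathbb P\big(\sum a_i\xi_i\le p\sum a_i-\kappa n\big)\le e^{-\kappa^2n/4D}.\]
\end{lemma}

\subsection{Trees}
The bipartition classes of $T$ are \emph{class 1} and \emph{class 2}, of sizes $t_1\ge t_2$. A \emph{branch} at $z$ is a component of $T-z$, and a \emph{limb} at $z$ is a union of branches at $z$. A subforest is \emph{lopsided} if it has $o(n)$ vertices in one of the classes. It is \emph{balanced} if its two classes differ in size by $o(n)$. We call $T$ \emph{even} if all its limbs are balanced. We call $T$ \emph{halved} if, for some $z$, the forest $T-z$ is the union of two lopsided limbs of weight $\approx1/2$, called the \emph{halves}.

\begin{lemma}\label{lem:limbs}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item For some $z$, the forest $T-z$ splits into limbs with $n/2\ge|F_1|\ge|F_2|\ge|F_3|$, where $F_3$ has at most one branch.
\item If $1\le t\le|F|$, then a limb $F$ contains a limb with between $t$ and $2t$ vertices, whose branches have at most $t$ vertices each.
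\item A limb whose classes have sizes $a\ge b$ contains at least $a-b$ leaves of $T$ in its larger class.
\item Let $0<\xi<1/10$ be a constant. A limb $F$ of weight $\approx1/2$ contains a limb of weight $\gtrsim1/2-\xi$ that splits into limbs $F_a,F_b$ of weight at most $1/2-\xi$, where $F_a$ is a single branch or $w(F_a)\le4\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\cite[Lemmas 4.2 and 4.4]{BPS}. For the rest, root $T$ at the vertex of the limb. For (ii), take a lowest vertex with at least $t$ descendants in $F$, and collect the branches below it one at a time. For (iii), note that every non-leaf has a child in the other class. For (iv), walk down into $F$ until all branches below the current vertex have weight at most $1/2-\xi$. If one of them has weight at least $2\xi$, call it $F_a$. Otherwise let $F_a$ be a union of them of weight between $2\xi$ and $4\xi$.
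\end{proof}

To \emph{flip} a branch is to exchange the two classes on it.

\begin{lemma}\label{lem:split}
If $T$ is not halved, then for some $z$ the forest $T-z$ splits into limbs $F,F'$ with the following property. After flipping $O(1)$ branches of $F'$, both classes of $F$ and both classes of $F'$ have weight $\prec1/2$.
\end{lemma}

\begin{proof}
Take $F_1,F_2,F_3$ from Lemma~\ref{lem:limbs}(i), and let $m_i=w(F_i)$. Suppose first that some $F_i$ is lopsided and $m_i\approx1/2$. The rest of $T$ is not lopsided, so its classes have weight at most $1/2-6\xi$ for some constant $\xi>0$. Apply Lemma~\ref{lem:limbs}(iv) to $F_i$. If $F_a$ is a single branch, take $F'=F_a\cup F_b$ and flip $F_a$. Otherwise take $F'=F_b$.

Now suppose that both classes of each $F_i$ have weight $\prec1/2$. Try $F'=F_2\cup F_3$, flipping $F_3$ if necessary so that the larger classes of $F_2$ and $F_3$ are opposite. The classes of $F'$ have weight at most $m_2+m_3/2\le1/2$. If this attempt fails, then $m_1\approx m_2$ and $m_3\succ0$, and one of $F_2,F_3$ is lopsided while the other is balanced. In that case try $F'=F_1\cup F_3$ in the same way. If this fails too, then $F_1$ and $F_2$ are both balanced or both lopsided.

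Then $F'=F_1\cup F_2$ works, unless $F_1$ and $F_2$ are lopsided towards the same class. In that case $F_3$ is balanced. Let $\xi=\lim m_3/10$. If the branches of $F_2$ of weight less than $\xi$ have total weight at least $\xi$, move some of them, of total weight between $\xi$ and $2\xi$, into $F_1$. Then take $F=F_1$. Otherwise take $F'=F_1\cup F_2$ and flip the branches of $F_2$ of weight at least $\xi$.
\end{proof}

The next lemma is a simple version of the fine partitions in~\cite{HP}.

\begin{lemma}\label{lem:seeds}
Let $0<\beta<1$ and let $T'\subseteq T$ be a forest with $O(1)$ components, each rooted. There is a set of $O(1/\beta)$ \emph{seeds}, containing the roots and any $O(1)$ prescribed vertices, whose removal leaves components, called \emph{shrubs}, with these properties. Each shrub has at most $\beta n$ vertices. All seeds adjacent to a shrub lie in the same class. A shrub adjacent to a root is adjacent to no other seed.
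\end{lemma}

\begin{proof}
Choose $O(1/\beta)$ vertices, including the required ones, that leave components of order at most $\beta n$. Add each child of a root that has a chosen descendant. Finally, in each remaining component $K$, add the parents of those chosen vertices whose class differs from that of the chosen vertex directly above $K$. Each of the two additions at most doubles the number of chosen vertices.
\end{proof}

The last lemma is needed only for Theorem~\ref{thm:linear}.

\begin{lemma}\label{lem:cut}
If $\Delta=O(1)$, then $T$ has a subtree $T_1$ and a set $C\subseteq V(T_1)$ in class~2 with the following properties. Every edge leaving $T_1$ starts in $C$, and at most $30\Delta$ edges of $T_1$ meet $C$. Both classes of $T_1$ and both classes of $T-T_1$ have weight $\prec1/2$.
\end{lemma}

\begin{proof}
The \emph{mass} of a set is its number of vertices in class~1. Let $\tau=n/(10\Delta)$. We walk down from a root. The subtree rooted at the current vertex $v$ is undecided, and everything else is either kept for $T_1$ or discarded. The kept mass and the discarded mass each stay at most $t_1/2$. When we discard a subtree whose top vertex is in class~2, we keep that vertex and put it in $C$. When the top vertex is in class~1, we put its parent in $C$. The \emph{cost} is the number of kept edges meeting $C$.

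If the kept or the discarded mass is at least $t_1/2-\tau$, give the undecided subtree to the other side and stop. This costs at most $\Delta$. Otherwise keep $v$, and list the subtrees at its children by decreasing mass.
\begin{itemize}
\item If $v$ is in class~1, discard subtrees in order for as long as the mass bound allows, say $j$ of them. Move to the next child and keep the rest. This costs $j$.
\item If $v$ is in class~2, keep subtrees in order for as long as the mass bound allows, say $j$ of them. Move to the next child and discard the rest. This costs at most $j+2$. As an exception, if $j=0$ and the mass bound allows us to keep the rest, we do so at no cost.
\end{itemize}
A step with $j=0$ and positive cost discards mass at least $\tau$, so these steps cost at most $10\Delta$ in total. A step with $j\ge1$ divides the undecided mass by at least $j+1$, and that mass exceeds $2\tau$ before every step. So the product of $j+1$ over all steps but the last is at most $5\Delta$. Hence $\sum j\le6\Delta$, and the steps with $j\ge1$ cost at most $18\Delta$.

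Both $T_1$ and $T-T_1$ have mass within $\tau$ of $t_1/2$, and $t_1\le n-(n-1)/\Delta$. Each has $O(1)$ components, and so has $\Omega(n)$ vertices in class~2. As $t_2\le n/2$, all four classes have weight $\prec1/2$.
\end{proof}

\subsection{Szemer\'edi's regularity lemma}
Let $X\subseteq V(G)$ have size $\Omega(n)$. Apply the two-colour degree form of the regularity lemma (see~\cite{KS,KPS}) to $G[X]$, refining any given partition into $O(1)$ parts. We obtain $k$ \emph{clusters} of a common size $M$, covering all but $\eps|X|$ vertices. In the \emph{reduced graph} of $X$, two clusters are joined in a colour if they form an $\eps$-regular pair of density at least $d$ in that colour. A pair may receive both colours.

We take $\eps=d^5$ and let $d\to0$ slowly. Since $k$ is bounded in terms of $d$, we may assume that any quantity known beforehand to be $o(n)$, such as $\Delta$, is $o(\eps^4n/k^4)$. In each colour, a vertex of a cluster $x$ has all but $o(n)$ of its neighbours in $X$ inside the clusters of $\G(x)$. The same holds for a vertex $x$ outside the clusters, if we declare it adjacent to the clusters in which it has at least $dM$ neighbours. The weight of a set of clusters is the weight of its union, and the degree of a cluster is the weight of its neighbourhood.

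\section{Embedding trees using regularity}\label{sec:reg}

Throughout this section we work in one colour of a reduced graph, and we choose seeds with $\beta=\eps^3/k^3$. Let $T'$ be as in Lemma~\ref{lem:seeds}. An \emph{allocation} of $T'$ consists of the following data.
\begin{itemize}
\item A map $\psi$ from the seeds to $O(1)$ clusters that preserves adjacency. The roots may instead be mapped to distinct vertices outside the clusters. All seeds adjacent to a shrub $K$ have the same image, denoted by $\psi(K)$.
\item For each shrub $K$, a probability distribution $\pi_K$ on the ordered edges $(y,y')$ with $y\in\G^2(\psi(K))$. Only $O(1)$ different distributions are used.
\end{itemize}
Draw $(y,y')$ from $\pi_K$, send the vertices of $K$ in the class of its adjacent seeds to $y$, and send the others to $y'$. The \emph{load} of a cluster is the expected number of vertices sent to it by all shrubs, divided by $M$.

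\begin{proposition}\label{prop:embed}
If $T'$ has an allocation with all loads $\prec1$, then $T'$ embeds in the given colour. Roots mapped by $\psi$ to vertices get these images, and all other vertices go into clusters. If $\Delta=O(1)$, the same holds when $\G^2(\psi(K))$ is replaced by the set of clusters reachable from $\psi(K)$ by a walk of even length.
\end{proposition}

\begin{proof}
For each $y\in\G^2(x)$ fix a common neighbour $c(x,y)$. Call a vertex \emph{typical} to a set $Y$ if it has at least $d^2M/2$ neighbours in $Y$. If $Y$ consists of at least $dM$ vertices of a cluster adjacent to $x$, then all but $\eps M$ vertices of the cluster $x$ are typical to $Y$. Reserve a random set of $dM$ vertices in each cluster. Each root image outside the clusters is then typical to the reserved sets of all its adjacent clusters. Seeds and their neighbours will go to reserved sets, and there are only $O(\Delta/\beta)=o(\eps M)$ of them.

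We embed from the top down, one seed or one whole shrub at a time. A seed mapped to a cluster $x$ is placed at a reserved vertex that is typical to the reserved sets needed by its children among the seeds. We also require, for each distribution $\pi$ in use at $x$, that this vertex is typical to the reserved set of $c(x,y)$ with $\pi$-probability at least $1-\sqrt\eps$. By Markov's inequality, these conditions exclude $O(\sqrt\eps M)=o(d^2M)$ vertices.

Now consider a shrub $K$ whose top vertex has an embedded parent. Draw $(y,y')$ from $\pi_K$, conditioned on the image of that parent being typical to the reserved set of $c=c(\psi(K),y)$. Assign the vertices of $K$ adjacent to seeds to this reserved set. Assign the others, according to their class, to the unreserved vertices of $y$ and $y'$ that are free at this moment. Adjacent vertices are assigned to adjacent clusters. Embed $K$ vertex by vertex, choosing each image typical to the at most three sets needed by its children. As $|K|=o(\eps M)$, this is possible provided that $y$ and $y'$ each had $dM$ free unreserved vertices.

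The conditioning increases probabilities by a factor $1+o(1)$, and $\sum|K|^2\le\beta n^2$. By Azuma's inequality, the number of vertices sent to a given cluster exceeds its load times $M$ by only $o(M)$, with probability $1-e^{-\Omega(k/\eps)}$. So with positive probability no cluster runs out of space.

If $\Delta=O(1)$, replace the walk $\psi(K),c,y$ by a walk of even length $\ell\le2k$. For $i<\ell$, assign the vertices at distance $i$ from the seeds to the reserved set of the $i$th cluster of the walk. These vertices number $O(\Delta^{2k}/\beta)=o(\eps M)$, and the proof is otherwise unchanged.
\end{proof}

Given an edge $xy$, we can map the seeds of one class to $x$ and those of the other class to $y$. We then speak of \emph{$x$-shrubs} and \emph{$y$-shrubs}. We may choose the classes so that the $y$-shrubs have total weight at most $1/2$.

For a set $X$ of clusters, let $\nu(X)$ be the largest weight of a subset of $X$ that has an injection $\sigma$ with $\sigma(u)\in\G(u)$ for all $u$. By Hall's theorem,
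\[\nu(X)=\min_{P\subseteq X}\big(w(X\setminus P)+w(\G(P))\big).\]

\begin{lemma}\label{lem:ABC}
No edge $xy$ satisfies \textup{(A)} below. If $\nu(X)\approx w(X)$ for all $X$, then no edge $xy$ satisfies \textup{(B)} or \textup{(C)} either.
\begin{enumerate}[label=\upshape(\Alph*)]
\item $\nu(\G^2(x))\succ1$ and $\nu(\G^2(y))\gtrsim1$.
\item $w(\G^2(x))\succ1$, and $F\cup\G(F)\subseteq\G^2(y)$ for some set $F$ with $w(F)\succ1/2$.
\item There are disjoint sets $S_1\subseteq\G^2(x)$ and $S_2\subseteq\G^2(y)$ with $w(S_1)\succ1$ and $w(S_2)\succ1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find an allocation with loads $\prec1$, contradicting \eqref{star}. Let $\mu\le1/2$ be the weight of the $y$-shrubs. For (A), give each kind of shrub the uniform distribution on the pairs $(u,\sigma(u))$ of the corresponding injection. Every load is at most $(1-\mu)/\nu(\G^2(x))+\mu/\nu(\G^2(y))\prec1$.

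For (B) and (C), symmetrise an injection defined on almost all clusters. This gives a symmetric function $f\ge0$ on ordered edges, with $\sum_{u'}f(u,u')\le w(u)$ for each $u$, whose total is within $o(1)$ of the weight of all clusters. In (B), let $S_1=\G^2(x)$ and $S_2=F\cup\G(F)$, and let $f'$ be the restriction of $f$ to the edges meeting $F$. In (C), let $f'$ be its restriction to the edges meeting $S_2$. Let $p_i$ be the total of $f'$ on the ordered edges starting in $S_i$. In both cases $p_2\succ1/2$ and $p_1\le p_2$.

For a small constant $\xi>0$, put $\phi=(1+\xi)\mu/p_2\le1$. Distribute the $y$-shrubs in proportion to $\phi f'$ on the ordered edges starting in $S_2$, whose total is $(1+\xi)\mu$. Distribute the $x$-shrubs in proportion to $f-\phi f'$ on the ordered edges starting in $S_1$, whose total is $\gtrsim w(S_1)-(1+\xi)\mu\succ(1+\xi)(1-\mu)$. As $f$ and $f'$ are symmetric, every load is at most $1/(1+\xi)$.
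\end{proof}

\begin{lemma}\label{lem:bip}
Suppose $T$ is not lopsided. Let $H$ be a monochromatic bipartite subgraph of a reduced graph, with parts $X,Y$ of weight $\approx1$ and minimum degree $\gtrsim1/2$. Then the following hold, with neighbourhoods taken in $H$.
\begin{enumerate}[label=\upshape(\roman*)]
\item No edge $xy$ has both $w(\G^2(x))\succ t_1/n$ and $w(\G^2(y))\succ t_1/n$. If $\Delta=O(1)$, then $H$ is disconnected.
\item For each cluster there is another in the same part with a disjoint neighbourhood. In particular, all degrees in $H$ are $\approx1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hall's theorem, $H$ has a matching covering all but weight $o(1)$. We measure a set of matching edges by its weight in one part. If (i) fails, spread each shrub uniformly over all the matching edges that it may use, with class~1 in $X$. All loads are $\prec1$.

For (ii), suppose that $\G^2(x)=X$. If $w(\G^2(y))\approx1/2$ for all $y\in\G(x)$, then $w(\G(x))\approx1/2$ and every cluster of $X$ has almost all its neighbours in $\G(x)$. This contradicts the minimum degree of $Y\setminus\G(x)$. So some $y\in\G(x)$ has $w(\G^2(y))\succ1/2$.

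Split the matching into $M_1$ and $M_2$, where $M_2$ has weight $\mu$ with $1/2\prec\mu\prec1$ and all its edges meet $\G^2(y)$. Spread the $y$-shrubs uniformly over $M_2$. Spread each $x$-shrub over $M_1$ with probability $\phi$ and over $M_2$ otherwise, where $\phi\prec1$ is chosen so that $M_1$ receives weight $1-\mu$. The loads on $M_1$ are $\lesssim1$. The weight received by $M_2$ is $\approx\mu$ and includes a positive proportion of each class of $T$, so the loads on $M_2$ are $\prec1$. Decreasing $\phi$ slightly makes all loads $\prec1$.
\end{proof}

For the last lemma, let $x$ be a vertex outside the clusters, let $S=\G(x)$, and split $T-z$ into at most three limbs. To each limb assign an edge $yy'$ with $y\in S$. \emph{Label} its vertices at odd distance from $z$ by $y$, and its other vertices by $y'$.

\begin{lemma}\label{lem:bins}
Suppose $w(\G(S))\succ1$. Let $F_1,F_2,F_3$ partition all but $O(1)$ vertices of $T$, with no edges between them and each lying in one of the limbs. Suppose that all but $o(n/k)$ vertices of $F_i$ have the same label $y_i$. Then some non-empty $J\subseteq\{1,2,3\}$ satisfies
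\[\textstyle w\big(\bigcup_{i\in J}\G^2(y_i)\big)\lesssim\sum_{i\in J}w(F_i).\]
\end{lemma}

\begin{proof}
Root $T$ at $z$ and make the $O(1)$ leftover vertices seeds. Map $z$ to $x$ and every other seed to its label. Consider a shrub in $F_i$. Its vertices labelled $y_i$ may be sent to any $u\in\G^2(y_i)$, with the others going to a common neighbour of $u$ and $y_i$. The only exception arises when the shrub is adjacent to $z$ and $y_i$ labels the vertices at even distance from $z$. In that case $u$ may be any cluster of $\G^2(x)=\G(S)$.

Suppose there is no set $J$ as stated. Since $w(\G(S))\succ1$, Hall's theorem lets us distribute the vertices labelled $y_i$, for all $i$ together, with loads $\prec1$. The other vertices add $o(1)$ to any load. This contradicts \eqref{star}.
\end{proof}

\section{Stability}\label{sec:stab}

We first show that both colours satisfy Hall's condition approximately. In a reduced graph of all but $o(n)$ vertices of $G$, every cluster is adjacent to all clusters except a set of weight $\lesssim1/2$. We use this repeatedly.

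\begin{lemma}\label{lem:hall}
In each colour of a reduced graph of all but $o(n)$ vertices, $\nu(X)\approx w(X)$ for all $X$, and all degrees are $\lesssim1$.
\end{lemma}

\begin{proof}
For each colour choose a set $I$ of maximum \emph{surplus} $w(I)-w(\G(I))$. Replacing $I$ by $I\setminus\G(I)$, we may assume that $I$ is independent in that colour.

Every cluster $v$ has $\nu(\G(v))\lesssim1$. Otherwise $\nu(\G^2(u))\succ1$ for each $u\in\G(v)$, and reversing the injection gives $\nu(\G^2(v))\succ1$, contrary to Lemma~\ref{lem:ABC}(A). By the maximality of $I$, no set disjoint from $I$ has positive surplus. Therefore
\begin{equation}\label{eq:large}
\text{if $v$ has degree $\succ1$, then $I$ has surplus $\succ0$ and $v\in\G(I)$.}
\end{equation}
It remains to show that the surplus is $\approx0$ in both colours.

\emph{Claim. If $I$ has surplus $\succ0$, then $w(I)\lesssim1/2$.}

Say the colour is red. Let $\varsigma$ be the surplus, and suppose $i=w(I)\succ1/2$. Let $J\supseteq I$ be the set of clusters with no red neighbour in $I$, so that $w(J)\approx2-i+\varsigma$. All edges between $I$ and $J$ are blue. By \eqref{eq:large}, the clusters of $J$ have blue degree $\gtrsim1/2$. We now work in blue.

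If $i\succ1$, then $I$ spans a graph of minimum degree $\succ i/2$, and each of its edges satisfies (A). So $i\lesssim1$ and $w(J)\gtrsim1+\varsigma$. Hence $I\subseteq\G^2(x)$ for all $x\in I$.

Fix a constant $\xi>0$ with $\xi\prec\varsigma$. Call $x\in I$ \emph{rich} if $w(\G(x)\cap I)>1/2+\xi$, and \emph{poor} otherwise. If $x$ is rich, then $J\subseteq\G^2(x)$. If $x$ has a poor neighbour $y$, then $\G^2(x)$ contains $I\cup(\G(y)\cap J)$, which has weight $\gtrsim i+(w(J)-1/2)-(1/2+\xi)\succ1$. Some edge inside $I$ has two rich ends or two poor ends, since otherwise the poor clusters form an independent set of weight $\succ1/2$. For each end $x$ of this edge, $J_1=\G^2(x)\cap J$ contains $I$ and has weight $\succ1$.

To contradict (A), it suffices to show that $w(J_1\setminus P)+w(\G(P))\succ1$ for all non-empty $P\subseteq J_1$. There are four cases.
\begin{itemize}
\item If $w(P)\lesssim1/2$, the sum is $\gtrsim w(J_1)$.
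\item If $w(P)\succ1/2$ and $P\cap I=\emptyset$, then $I\subseteq\G(P)$ and the sum is at least $2i$.
\item If $P$ meets $I$ and $w(P\cap I)\lesssim1/2$, the sum is $\gtrsim(i-1/2)+(w(J)-1/2)\approx1+\varsigma$.
\item If $w(P\cap I)\succ1/2$, then $J\subseteq\G(P)$.
\end{itemize}
This proves the claim.

Now suppose that the red set $I$ has surplus $\succ0$. By the claim, its clusters have red degree $\prec1/2$, and so blue degree $\succ1$. By \eqref{eq:large}, the blue set $I'$ has surplus $\succ0$ and $I\subseteq\G_{\rm blue}(I')$. By symmetry, $I'\subseteq\G_{\rm red}(I)$. So $w(I)<w(I')<w(I)$, which is absurd.
\end{proof}

Call a cluster $x$ \emph{big} in a colour if $w(\G^2(x))\succ1$. Lemmas~\ref{lem:ABC} and~\ref{lem:hall} give
\begin{equation}\label{eq:big}
\text{if $x$ is big, then $w(\G^2(y))\prec1$ for all $y\in\G(x)$.}
\end{equation}

For a colour $\chi$ and a set $X$, let $\alpha_\chi(X)$ be the supremum of the constants $a$ such that $\Omega(n)$ vertices of $X$ have at least $an$ neighbours in colour $\chi$. Let $\alpha$ be the larger of the two values for $X=V(G)$. Then $\alpha\ge3/4$, and all but $o(n)$ vertices have degree $\lesssim\alpha$ and $\gtrsim3/2-\alpha$ in each colour.

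A colour is \emph{closed} if there are disjoint sets $U_0,U_1$ of weight $\approx1$, called the \emph{sides}, with the following property. For $(W_0,W_1)$ equal to one of $(U_0,U_1)$ and $(U_1,U_0)$, only $o(n^2)$ edges of that colour join $U_i$ to $W_{1-i}$, for $i=0,1$.

\begin{theorem}\label{thm:stab}
We have $\alpha\le1$, and every colour $\chi$ with $\alpha_\chi(V(G))=\alpha$ is closed.
\end{theorem}

\begin{proof}
Say $\chi$ is red. Delete the $o(n)$ exceptional vertices just mentioned and take a reduced graph. Let $v$ be a cluster of largest red degree. Working in red, put $I=\G(v)$, $U=\G^2(v)$ and $\lambda=\lim w(I)$. Then $\alpha\le\lambda\le1$ by Lemma~\ref{lem:hall}, and all degrees in both colours are $\gtrsim\tau:=3/2-\lambda$. We will find a set $W$ such that $w(U)\approx w(W)\approx1$, and the red density is $o(1)$ between $U$ and the complement $W^c$, and between $U^c$ and $W$.

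Suppose $\lambda=1$. Then $w(U)\gtrsim1$ by Lemma~\ref{lem:hall}, and $\G^2(y)\supseteq I$ for $y\in I$. By \eqref{eq:big}, all these sets have weight $\approx1$. So every $u\in U$ has almost all its neighbours in $I$, and $W=I$ works. Assume from now on that $\lambda<1$, so $\tau>1/2$.

\emph{Step 1: $v$ is not big.} Suppose it is. If $I\cap U=\emptyset$, then any edge at $v$ satisfies (C), with $S_1=U$ and $S_2=I$. Otherwise there is a triangle $vyy'$. By \eqref{eq:big}, $\G(y)\cup I\subseteq\G^2(y')$ has weight $\prec1$. So $F=\G(y)\cap I$ has weight $\succ\tau+\lambda-1=1/2$, and $vy$ satisfies (B).

\emph{Step 2: $I\subseteq U$ or $I\cap U=\emptyset$.} If $I$ meets $U$, there is a triangle $vyy'$, and we may assume that $y'$ is not big. As above, $w(\G(y)\cap I)\gtrsim1/2$, so $w(I\cap U)\gtrsim1/2$. Every cluster of $I$ has degree $\succ1/2$ into $U$, and $w(U)\lesssim1$. So it has a neighbour in $I$, and therefore lies in $U$.

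\emph{Step 3: every $u\in U$ has $w(\G(u)\cap I)\gtrsim1/2$, and hence $U\subseteq\G^2(u)$.} Otherwise $S_1=\G(u)\cup I$ has weight $\succ1$, so a common neighbour $y$ of $u$ and $v$ is big. If $I\subseteq U$, then $yv$ satisfies (B) with $F=I$. So let $I\cap U=\emptyset$. Now $\G^2(u)$ contains $\G(y)\subseteq U$, and by \eqref{eq:big} it cannot contain $I$ as well. Take $y'\in I\setminus\G^2(u)$. Then $yv$ satisfies (C) with $S_2=\G(y')$.

\emph{Step 4: no cluster $y$ has neighbours $u\in U$ and $u'\notin U$.} Such a $y$ is big, because $\G^2(y)$ contains the disjoint union $S_1=(\G(u)\cap I)\cup\G(u')$. If $I\subseteq U$, then $yu$ satisfies (B) with $F=I$. So let $I\cap U=\emptyset$. If $y\in U$, then $\G^2(u)\supseteq U\cup(\G(y)\cap I)$ makes $u$ big, contrary to \eqref{eq:big}. So $y\notin U$. If $u'$ had a neighbour in $U$, it would be big for the same reason as $y$. So $S_1\cap U=\emptyset$, and $yu$ satisfies (C) with $S_2=U$.

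Put $W=\G(U)$. By Step~4, $\G(W)=U$. So $w(U)\approx w(W)\approx1-\kappa$ for some constant $0\le\kappa\le1-\lambda$.

\emph{Step 5: $\kappa=0$.} Suppose $\kappa>0$, and work in blue. All edges between $W$ and $U^c$ are blue. Clusters of $W$ have degree $\gtrsim1/2+\kappa$ into $U^c$, and clusters of $U^c$ have degree $\gtrsim1/2-\kappa$ into $W$. The same holds between $U$ and $W^c$. By Lemma~\ref{lem:hall}, there is an edge $zz'$ with $z\in U^c$ and $z'\in W^c$. Put $e=w(\G(z)\cap W)$ and $e'=w(\G(z')\cap U)$, and take $y\in\G(z)\cap W$.

As $\G^2(z)\supseteq\G(y)\cup\G(z')$, we have $w(\G^2(z))\gtrsim1/2+\kappa+e'\gtrsim1$. Likewise $w(\G^2(z'))\gtrsim1/2+\kappa+e$. By \eqref{eq:big}, $e\approx1/2-\kappa$. Any two clusters of $W$ have a common neighbour, so $\G^2(y)\supseteq W\cup\G(z)$. This set has weight $\gtrsim1-\kappa+\tau-e\gtrsim1+\kappa$. The edge $yz$ now contradicts \eqref{eq:big}.

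We have found $W$. The sets $U\cap W$, $U^c\cap W^c$, $U\setminus W$ and $W\setminus U$ have weights $\approx a,a,1-a,1-a$ for some constant $a$. All but $o(n^2)$ red edges of $G$ lie inside one of the first two sets or between the last two. Since $\Omega(n)$ vertices have red degree at least $0.7n$, one of $a$ and $1-a$ is at least $0.7$. Since almost all vertices have red degree $\gtrsim1/2$, the other is $0$. So red is closed.
\end{proof}

A \emph{grid} consists of disjoint \emph{parts} $V_{00},V_{01},V_{10},V_{11}$ of weight $\approx1/2$. Each vertex of $V_{ij}$ has $o(n)$ red neighbours outside its \emph{row} $V_{i0}\cup V_{i1}$, and $o(n)$ blue neighbours outside its \emph{column} $V_{0j}\cup V_{1j}$. It therefore has $o(n)$ neighbours in $V_{1-i,1-j}$, and is adjacent to all but $o(n)$ of the other vertices. So the two parts of a row span an almost complete red graph, and those of a column span an almost complete blue graph. The \emph{lines} of red are the rows, and those of blue are the columns. This is the extremal colouring of~\cite{KPS}.

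\begin{corollary}\label{cor:structure}
After possibly exchanging the colours, red is closed and its sides can be chosen as follows.
\begin{enumerate}[label=\upshape\textbf{S\arabic*}]
\item\label{S1} Every vertex of $U_i$ has degree $\lesssim1$ in each colour. It has red degree $\gtrsim1/2$ into $W_i$, only $o(n)$ other red neighbours, and blue degree $\gtrsim1/2$ into $W_{1-i}$.
\item\label{S2} Let $\alpha_i=\alpha_{\rm red}(U_i)$. Either $\alpha_0+\alpha_1>3/2$, or all vertices of both sides have degree $\approx3/4$ in each colour.
\item\label{S3} If $T$ is not lopsided, then $W_i=U_i=V_{i0}\cup V_{i1}$, where the two parts have weight $\approx1/2$ and span an almost complete red bipartite graph.
\item\label{S4} If $t_1/n\approx1/2$ or $\Delta=O(1)$, then these four parts form a grid.
\end{enumerate}
\end{corollary}

\begin{proof}
We freely delete $o(n)$ vertices from the sides to turn edge counts into degree conditions. In this way, \ref{S1} holds for any closed colour.

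If $\alpha=3/4$, then \ref{S2} is clear. So let $\alpha>3/4$, with red closed and $\alpha_0=\alpha$. If $\alpha_0+\alpha_1\le3/2$, then almost all vertices of $U_1$ have red degree $\approx3/2-\alpha$ and blue degree $\approx\alpha$. So blue is closed too. If \ref{S2} also fails for blue, then almost all vertices on one side of blue have red degree $\approx\alpha$ and blue degree $\approx3/2-\alpha$. That side is $U_0$, up to $o(n)$ vertices. Thus both colours have the same sides, and one of them has almost all its edges between the sides. Counting these edges from both ends gives $\alpha=3/2-\alpha$, a contradiction.

Now suppose that $T$ is not lopsided, and take a reduced graph of $U_0\cup U_1$. Some cluster has red degree $\gtrsim3/4$, so Lemma~\ref{lem:bip}(ii) forces $W_i=U_i$. By the same lemma, all degrees in the blue graph $H$ between the sides are $\approx1/2$. Hence each $G[U_i]$ is almost complete.

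Suppose first that $w(\G_H^2(x))\succ1/2$ for every cluster $x$. Both ends of a blue edge inside a side would be big, so there is no such edge. Thus each side is almost complete in red, which gives \ref{S3}. Also $H$ is connected, so by Lemma~\ref{lem:bip}(i) neither hypothesis of \ref{S4} holds.

Otherwise, say that $x$ lies in $U_0$ and $w(\G_H^2(x))\approx1/2$. Let $V_{00}$ and $V_{10}$ be the unions of the clusters in $\G_H^2(x)$ and $\G_H(x)$, and put $V_{i1}=U_i\setminus V_{i0}$. As all degrees in $H$ are $\approx1/2$, the graph $H$ is close to the union of the two complete bipartite graphs between $V_{0j}$ and $V_{1j}$. Apply Lemma~\ref{lem:bip}(ii) to the blue graph between $V_{00}\cup V_{11}$ and $V_{01}\cup V_{10}$, after discarding clusters of total weight $o(1)$. It shows that only $o(n^2)$ blue edges join $V_{i0}$ to $V_{i1}$. So we obtain a grid.
\end{proof}

\section{Embedding trees in the extremal colourings}\label{sec:ext}

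We keep the notation of Corollary~\ref{cor:structure}. In this section we also assume that there is an integer $r\ge0$ with $r=o(n)$ such that
\begin{equation}\label{eq:r}
Ne^{-\kappa n/\Delta}=o(r+1)\quad\text{for every constant }\kappa>0.
\end{equation}
Suppose that a random process makes each vertex bad with probability $e^{-\Omega(n/\Delta)}$. Then, by Markov's inequality, with high probability at most $r$ vertices are bad.

\subsection{Absorbing leaves}

\begin{proposition}\label{prop:absorb}
Fix a colour and two sides $U,W$, possibly equal, such that every vertex of each has degree $\gtrsim1/2$ into the other. Suppose either that $T$ is lopsided, or that $T$ is not even, the colour is red and $U=W$.

Let $\theta>0$ be a constant. Let $A\subseteq U$ be a set of at least $\theta n$ vertices, each having at least $(1/2+3\theta)n$ neighbours in $W$. Let $Z$ be the set of vertices of $G$ having at least $\theta n$ common neighbours in $W$ with every vertex of $A$. Then $|Z|<n+r$. If $U\ne W$, then also $|Z\setminus W|<t_1+r$.
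\end{proposition}

\begin{proof}
Suppose not. Decreasing $\theta$, we may assume that the classes of some limb differ in size by at least $\theta n$. Choose constants $\lambda\ll\rho\ll\theta$. Call $p,q\in W$ \emph{linked} if they have at least $\rho n$ common neighbours in $U$. Let $\Lambda(p)$ be the set of $q\in W$ that are linked both to $p$ and to every vertex of $W$ not linked to $p$. Call a vertex of $U$ \emph{high} if it has at least $(1/2+\rho)n$ neighbours in $W$.

\emph{Step 1: cleaning $A$.} Call a pair in $W^2$ \emph{thin} if it has fewer than $4\rho n$ common neighbours in $U$. Delete from $A$ every vertex whose neighbourhood contains $\theta^2n^2$ thin pairs. By double counting, at most $5\rho n/\theta^2$ vertices are deleted.

We claim that every remaining $a\in A$ has at least $\theta n$ neighbours in each $\Lambda(p)$. Let $O$ be the set of vertices of $W$ not linked to $p$, and let $O'=W\setminus(O\cup\Lambda(p))$. We may assume $O\ne\emptyset$. Put $P=\G(p)\cap U$ and $P'=U\setminus P$. Each vertex of $O$ has fewer than $\rho n$ neighbours in $P$. So $|P'|\ge(1/2-2\rho)n$, and each vertex of $O$ misses at most $2\rho n$ vertices of $P'$. Hence each vertex of $O'$ has fewer than $3\rho n$ neighbours in $P'$, and all pairs in $O\times O'$ are thin.

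By averaging, some vertex of $P$ has at most $7\rho n$ neighbours in $O$, and some vertex of $P'$ has at most $7\rho n$ neighbours in $O'$. So $|O|,|O'|\le(1/2+8\rho)n$. If the claim failed, then $a$ would have $\theta n$ neighbours in each of $O$ and $O'$, and would have been deleted.

If $T$ is not lopsided, then each remaining $a$ also has $\theta n$ high neighbours. Indeed, $a$ has at least $2\theta n$ neighbours in each of the two parts given by \ref{S3}, and two vertices from different parts that are not high form a thin pair.

Next, start with $W^*=W$. Repeatedly delete from $W^*$ a vertex with fewer than $\rho n$ neighbours in the current $A$, or from $A$ a vertex with at least $\theta n/4$ neighbours in $W\setminus W^*$. Counting edges shows that $A$ loses at most $5\rho n/\theta$ further vertices.

\emph{Step 2: the absorber.} Using Lemma~\ref{lem:limbs}(ii), cut $T$ into $O(1)$ edge-disjoint subtrees of order at most $\lambda n$. By Lemma~\ref{lem:limbs}(iii), one of them, $T_0$, contains a set $L$ of $\Omega(n)$ leaves of $T$ from a single class. If $T$ is lopsided, we take this to be class~1. The $O(1)$ vertices that $T_0$ shares with other subtrees are its \emph{gates}.

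Embed $T_0-L$ from the top down, starting in the class of $L$. Map that class into $A$ and the other class into $W^*$. Choose each image uniformly among the free permitted neighbours of the image of the parent. If $T$ is not lopsided, gates are permitted only at high vertices. There are always at least $\rho n/2$ choices.

Fix $z\in Z$ and $p\in W$. A parent of leaves in $L$ that is not a gate lands in $\G(z)$ with conditional probability at least $\theta/2$, and the same holds for $\Lambda(p)$. Call $z$ \emph{good} if at least $\theta|L|/4$ leaves of $L$ have their parent in $\G(z)$. Call $p$ \emph{suitable} if at least $\theta|L|/4$ of them have their parent in $\Lambda(p)$. By Lemma~\ref{lem:azuma} and \eqref{eq:r}, we can fix an outcome in which all but $r$ vertices of $Z$ are good and all but $r$ vertices of $W$ are suitable.

Now place the leaves of $L$ in turn, each at a uniformly random free neighbour in $U$ of its parent. A leaf whose parent is linked to $q$ lands in $\G(q)$ with conditional probability at least $\rho/2$. Let $\kappa=\theta\rho|L|/(20n)$. By Lemma~\ref{lem:azuma} and a union bound, we can arrange that every good $z$ and suitable $p$ satisfy one of the following.
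\begin{enumerate}[label=(\alph*)]
\item At least $\kappa n$ leaves of $L$ lie in $\G(p)$ and have their parent in $\G(z)$.
\item At least $\kappa n$ leaves of $L$ lie in $\G(p)$ and have their parent in $\Lambda(p)$. Moreover, for every $q\in\Lambda(p)$, at least $\kappa n$ of them lie in $\G(q)$ and have their parent in $\G(z)$.
\end{enumerate}
Indeed, consider the leaves with parent in $\G(z)$. If at least half of them have their parent linked to $p$, we get (a). Otherwise at least half have their parent linked to all of $\Lambda(p)$, and we get (b).

\emph{Step 3: almost all of the rest.} Fix a constant $\eta>0$ with $\eta\prec\kappa/2$. Choose a set $L'$ of $\eta n$ leaves whose parents lie outside $T_0$, taking them in class~1 if $T$ is lopsided. Remove from $U\cup W$ the image of $T_0$ and the unsuitable vertices of $W$. Take a reduced graph of what is left, using only edges between $U$ and $W$. Call a cluster high if it contains a high vertex. We allocate the forest $T-L'-E(T_0)$, rooted at the gates. It has $n-|T_0|-\eta n$ further vertices, while at least $n-|T_0|-o(n)$ vertices of $U$ remain.

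Suppose $T$ is lopsided. Every high vertex or high cluster has a common neighbour with every cluster in $U$. Gates in class~1 have high images, and gates in class~2 have images adjacent to a high cluster. So we can map the seeds of class~1 to high clusters and those of class~2 to neighbours of high clusters. As in Lemma~\ref{lem:bins}, each shrub may then send class~1 to a uniformly random cluster in $U$. Since $t_2=o(n/k)$, all loads are $\prec1$.

Suppose $T$ is not lopsided. The image of each gate is high and has $\Omega(n)$ high neighbours left. So it is adjacent to a high cluster $x$, and $x$ has a neighbour $y$ in its own part. Map the seeds below this gate to $x$ and $y$. Every value of $\psi$ has neighbours in both parts, so its second neighbourhood contains almost all clusters. Each shrub can therefore be spread almost uniformly over the two parts, in either orientation.

The differences between the class sizes of the shrubs sum to at least $\theta n/2$. So, by reversing shrubs one at a time, we can divide the vertices between the two parts in proportion to the sizes of the parts, up to $o(n)$. Again all loads are $\prec1$.

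Proposition~\ref{prop:embed} now embeds $T-L'$, with the parents of $L'$ at suitable vertices. If $U\ne W$, then class~2 lies in $W$.

\emph{Step 4: switching.} Add the leaves of $L'$ one at a time. Let $p$ be the image of the parent of the next leaf. There is a free good vertex $z$ (which we take outside $W$ when proving the second bound).

In case (a), move one of the given leaves to $z$, and put the new leaf in its place. In case (b), choose a leaf $\ell_1$ in $\G(p)$ with parent at some $q\in\Lambda(p)$, and another leaf $\ell_2$ in $\G(q)$ with parent in $\G(z)$. Move $\ell_2$ to $z$ and $\ell_1$ to the place of $\ell_2$, and put the new leaf in the place of $\ell_1$. As $2\eta\prec\kappa$, we can always use leaves that have not yet been moved. This embeds $T$, contradicting \eqref{star}.
\end{proof}

\subsection{Vertices of large blue degree}
For the rest of this section we assume in addition that
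\begin{equation}\label{eq:N}
N\ge2n-1+8r.
\end{equation}
We begin with the case in which there is no room to spare.

\begin{lemma}\label{lem:tight}
Suppose that $T$ is halved and that the following hold for $i=0,1$. The red graph between $U_i$ and $W_i$ is almost complete. The sets $U_i$ and $W_{1-i}$ each split into two parts of weight $\approx1/2$, and these parts pair up into two almost complete blue graphs. Then no vertex has blue degree $\gtrsim3/2$.
\end{lemma}

\begin{proof}
Suppose that $x$ is such a vertex. By \ref{S1}, it lies in neither side.

\emph{Step 1: cutting $T$.} We will call one class \emph{outer} and the other \emph{inner}, and split $T-z$ into limbs $F_1,F_2,F_3$ for some $z$. For $j=1,2$, let $L_j$ be the set of outer leaves in $F_j$ that are not adjacent to $z$. Let $c$ be the number of outer non-leaves in $F_1\cup F_2$, and let $b$ be the size of the smaller class of $F_3$. We arrange that
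\begin{equation}\label{eq:balance}
|L_j|+c+b\le n/2\ \ (j=1,2),\qquad c+b=o(n),\qquad w(F_3)\lesssim1/4,
\end{equation}
and that the inner vertices of $F_1\cup F_2$ have weight $\lesssim2/5$.

If $T$ is not lopsided, let class~2 be outer. Let $F_3$ be a limb of weight between $1/10$ and $1/5$ inside the half that lies mostly in class~1, and let $F_2$ be empty. Then \eqref{eq:balance} holds because $t_2\le n/2$.

If $T$ is lopsided, let class~1 be outer. Let $g(F)$ be the number of outer vertices of $F$ minus the number of inner ones. Start with the halves $F_1,F_2$, ordered so that $g(F_1)\le g(F_2)$. While $F_2$ has several branches, move its smallest branch to $F_1$. When it has only one, move $z$ to its neighbour in $F_2$; this does not change $g(F_1)-g(F_2)$.

This difference is eventually positive. Let $F_3$ be the first branch whose move makes it positive, and remove $F_3$ from both limbs. Then $w(F_3)\lesssim1/4$ and $|g(F_1)-g(F_2)|\le g(F_3)$. Every outer non-leaf has an inner child, so
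\[2(|L_1|+c+b)\le|F_1|+g(F_1)+|F_2|-g(F_2)+|F_3|-g(F_3)\le n-1.\]
The same bound holds for $L_2$.

\emph{Step 2: embedding in both colours.} Let $X$ be a side into which $x$ has blue degree $\gtrsim3/4$. Choose sides $Q=Q_1\cup Q_2$ and $B=B_1\cup B_2$ such that the blue graph between $Q_j$ and $B_j$ is almost complete for $j=1,2$. We take $Q=X$ if the neighbours of $z$ are inner, and $B=X$ otherwise. Let $D$ be the side other than $B$. The red graph between $Q$ and $D$ is almost complete.

Let $L=L_1\cup L_2$. We build a blue and a red embedding together. The blue image of $z$ is $x$. Its red image is any vertex of $D$ if $z$ is outer, and any vertex of $Q$ otherwise. Go through $(F_1\cup F_2)-L$ in breadth-first order, skipping the outer leaves adjacent to $z$.

An outer vertex of $F_j$ gets a blue image in $B_j$ and a red image in $D$. An inner vertex of $F_j$ gets a single image in $Q_j$ for both embeddings. This image is chosen uniformly among the vertices that are free in both embeddings and correctly joined to both images of the parent. The children of $z$ have at least $n/5$ choices, and each later vertex may use all but $o(n)$ of the free vertices of its set. Then extend the red embedding greedily to all of $T-L$, using $D$ for outer and $Q$ for inner vertices. Let $E$ be its image.

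Suppose that $|L_1|,|L_2|\ge n/3$, so that $T$ is lopsided. Let $Q^*$ be the blue neighbourhood of $x$ in $Q$ if the neighbours of $z$ are inner, and let $Q^*=Q$ otherwise. Every vertex $v$ of $G$ has degree $\gtrsim1/8$ into $Q^*\cap Q_j$ for some $j$. Each inner vertex of that $F_j$ then lands on a neighbour of $v$ with conditional probability at least $1/5$. By Lemma~\ref{lem:azuma} and \eqref{eq:r}, we may assume in this case that
\begin{equation}\label{eq:dom}
\text{all but $r$ vertices of $G$ are adjacent to the parents of at least $n/20$ leaves of $L$.}
\end{equation}

\emph{Step 3: Hall's condition.} For a set $P$ of images of parents of $L$, let $\ell(P)$ be the number of their children in $L$. The red embedding cannot be completed, so some $P$ has $|\G_{\rm red}(P)\setminus E|<\ell(P)$. Each vertex of $Q$ has at least $|L|-o(n)$ red neighbours outside $E$. Hence $u:=|L|-\ell(P)=o(n)$. Put $Y=V(G)\setminus(\G_{\rm red}(P)\cup E)$. Then
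\[|Y|\ge N-n+1+u.\]
All but $o(n)$ vertices of $Y$ lie in $B$, and \emph{every edge between $P$ and $Y$ is blue}.

Extend the blue embedding greedily to $F_3$, using at most $b$ vertices of $Y$. If $Q\ne D$, do this inside $D\setminus Y$, which spans a blue graph of minimum degree $\gtrsim1/2$. If $Q=D$, put the larger class of $F_3$ in $Q_j\setminus Y$ and the smaller class in $B_j$. For lopsided $T$, choose $j$ so that $x$ has $\Omega(n)$ blue neighbours in the part required by the top vertex of $F_3$. This is possible as $x$ has blue degree $\gtrsim1/2$ into both sides. For $T$ not lopsided, take $j=2$; the required part then lies in $X$.

Next, greedily embed the $u$ leaves of $L$ whose parents are not in $P$. The inner vertices of $F_1\cup F_2$ lie in $E$, so the set $Y'$ of free vertices of $Y$ has $|Y'|\ge N-n-c-b$. We check Hall's condition for the remaining leaves of $L$. Let $P'\subseteq P$ be non-empty.

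Every vertex of $P$ has at least $|Y'|-m$ blue neighbours in $Y'$. The integer $N-n-m$ is at least $(n-1)/2$, so by \eqref{eq:balance} we have $|Y'|-m\ge\lfloor n/2\rfloor-c-b\ge|L_j|$. This settles the case $P'\subseteq Q_j$.

If $P'$ meets both $Q_1$ and $Q_2$, then it has at least $n-o(n)$ neighbours in $Y'$. This suffices unless $\ell(P')=n-o(n)$. In that case \eqref{eq:dom} and \eqref{eq:N} show that $P'$ has at least $|Y'|-r\ge n-1-c-b\ge|L|$ neighbours in $Y'$.

So $L$ can be embedded in blue. Finally, $x$ has more than $n$ blue neighbours, so the skipped leaves at $z$ can be added. This contradicts \eqref{star}.
\end{proof}

\begin{proposition}\label{prop:hub}
If a vertex $x$ has blue degree $\succ1$, then $\alpha_0=\alpha_1=1$ and $x$ has blue degree $\prec3/2$.
\end{proposition}

\begin{proof}
Work in blue in a reduced graph of $U_0\cup U_1$, refining the parts in \ref{S3} if they exist. Let $H$ consist of the blue edges between $U_i$ and $W_{1-i}$ for $i=0,1$. Its minimum degree is $\gtrsim1/2$. Put $S=\G(x)$, so that $w(\G(S))\gtrsim w(S)\succ1$.

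\emph{Case 1: $T$ is neither lopsided nor halved.} Here $H$ is bipartite, with parts $X,Y$ such that $w(S\cap Y)\succ1/2$. Every cluster of $X$ has a neighbour in $S\cap Y$, so $X\subseteq\G^2(x)$. Take $x_2\in S\cap X$. By Lemma~\ref{lem:bip}(ii), there is $x_1\in X$ with $\G_H(x_1)\cap\G_H(x_2)=\emptyset$. For $j=1,2$, pick $y_j\in\G_H(x_j)\cap S$.

Fix an almost perfect matching of $H$, and let $M_j$ consist of its edges meeting $\G_H(x_j)$. The sets $M_1$ and $M_2$ are disjoint and have weight $\approx1/2$. Each edge of $M_j$ joins $\G^2(x_j)$ to $\G^2(y_j)$.

Take $z,F,F'$ from Lemma~\ref{lem:split}, and make the top vertices of the flipped branches seeds. Map $z$ to $x$. Map the seeds of $F$ at odd and even distance from $z$ to $y_1$ and $x_1$, respectively. Do the same for $F'$ with $y_2$ and $x_2$, exchanging their roles on the flipped branches. Spread the shrubs of $F$ uniformly over $M_1$, and those of $F'$ over $M_2$. All loads are $\prec1$, a contradiction.

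For the other cases, let $\Sigma$ be $S$ or $\G(S)$. We claim that every cluster of $\Sigma$ belongs to a triple $y_1,y_2,y_3\in\Sigma$ such that
\begin{equation}\label{eq:triple}
\textstyle w\big(\bigcup_{i\in J}\G^2(y_i)\big)\gtrsim|J|/2\quad\text{for all }J\subseteq\{1,2,3\}.
\end{equation}
Indeed, $\Sigma$ has weight $\succ1/2$ in one side $X$, and it meets the other side. Choose $y_3$ in the other side and $y_1$ in $X$, both arbitrarily in $\Sigma$. Let $X'$ be the side joined to $X$ by $H$. It suffices to find $y_2\in\Sigma\cap X$ with $\G_H^2(y_1)\cup\G_H^2(y_2)=X$, so assume $\G_H^2(y_1)\ne X$. Each cluster of $X\setminus\G_H^2(y_1)$ is adjacent to almost all of $X'\setminus\G_H(y_1)$, a set of weight $\approx1/2$. Each cluster of $X'$ has degree $\succ0$ into $\Sigma\cap X$. So some $y_2\in\Sigma\cap X$ has degree $\succ0$ into $X'\setminus\G_H(y_1)$, and this $y_2$ works.

In Lemma~\ref{lem:bins}, a given class of a limb can be labelled by any cluster of $S$ if it is at odd distance from $z$, and by any cluster of $\G(S)$ otherwise.

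\emph{Case 2: $T$ is lopsided but not halved.} The three limbs in Lemma~\ref{lem:limbs}(i) have weight $\prec1/2$. So \eqref{eq:triple} contradicts Lemma~\ref{lem:bins}.

\emph{Case 3: $T$ is halved, and each of $S$ and $\G(S)$ contains a cluster $y$ with $w(\G^2(y))\succ1/2$.} Choose a small constant $\xi>0$ such that both of these weights are at least $1/2+2\xi$.

Suppose $T$ is lopsided. Apply Lemma~\ref{lem:limbs}(iv) to one half. This splits $T-z$, for some $z$, into limbs with
\[w(F_1)\lesssim1/2+\xi,\qquad w(F_2)\le1/2-\xi,\qquad w(F_3)\lesssim1/4.\]
In the appropriate $\Sigma$, take a triple as in \eqref{eq:triple} with $w(\G^2(y_1))\ge1/2+2\xi$. The sets $\G^2(y_1)\cup\G^2(y_2)$ and $\G^2(y_1)\cup\G^2(y_3)$ have weights summing to $\succ2$. So we may assume that the first has weight $\succ1$. This contradicts Lemma~\ref{lem:bins}.

Suppose $T$ is not lopsided. Then $t_1/n\approx1/2$, and we have a grid by \ref{S4}. Let $F_1$ be one half. Let $F_3$ be a limb of weight between $1/10$ and $1/5$ inside the other half, at a vertex $z$, and let $F_2$ be the rest of that half without $z$. Label the limb at $z$ complementary to $F_3$ so that the larger class of $F_1$ gets a label $y_1$ with $w(\G^2(y_1))\succ1/2$. The larger class of $F_2$ then gets a neighbour $y_2$ of $y_1$.

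The set $\G^2(y_1)$ almost contains the part of $y_1$, and $\G^2(y_2)\supseteq\G(y_1)$ almost contains the other part of that column. As $S$ meets the other column, we can label $F_3$ by an edge inside it. Since $w(F_1)\approx1/2$, $w(F_2)\lesssim2/5$ and $w(F_3)\le1/5$, this again contradicts Lemma~\ref{lem:bins}.

\emph{Case 4: $T$ is halved, and $w(\G^2(y))\approx1/2$ for all $y\in\Sigma$, where $\Sigma$ is $S$ or $\G(S)$.} The clusters of $\G(\Sigma)$ have blue degree $\approx1/2$, so their vertices have red degree $\gtrsim1$. As $w(\G(\Sigma))\succ1$, we get $\alpha_0=\alpha_1=1$.

Suppose that $x$ has blue degree $\gtrsim3/2$. Then $w(\Sigma)\gtrsim3/2$, so the clusters outside $\G(\Sigma)$ also have blue degree $\lesssim1/2$. Thus all blue degrees are $\approx1/2$. After deleting $o(n)$ vertices, the red graph between $U_i$ and $W_i$ is almost complete. Each side contains some $y\in\Sigma$, and $\G_H^2(y)$ and $\G_H(y)$ split the blue graph as in the proof of Corollary~\ref{cor:structure}. This contradicts Lemma~\ref{lem:tight}.
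\end{proof}

\subsection{Even trees}

\begin{lemma}\label{lem:dense}
Let $V_0,V_1$ be disjoint sets of weight $\approx1/2$ spanning an almost complete bipartite graph in some colour. Let $T'\subseteq T$ be a tree with vertex partition $I_0\cup I_1$, where $I_1$ is independent and $|I_j|\le|V_j|-r$ for $j=0,1$. Suppose that one of the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item $I_0$ spans $o(n)$ edges, and $V_0$ spans $\Omega(n^2)$ edges of that colour.
\item $I_0$ is independent.
\end{enumerate}
Then $T'$ embeds in that colour with each $I_j$ in $V_j$. In case \textup{(b)}, the image of one vertex may be prescribed.
\end{lemma}

\begin{proof}
Choose $\mu\to0$ such that each vertex misses at most $\mu n$ vertices of the opposite set. Let $K$ consist of the vertices of $T'$ of degree more than $\mu^{-1/2}$, the ends of edges inside $I_0$, and the prescribed vertex. Then $|K|=o(n)$.

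Embed the forest $T'[K]$ from the top down, starting with the prescribed vertex and choosing each other image uniformly among the possible ones. In case (a), use only a subset of $V_0$ that spans minimum degree $\Omega(n)$. There are always $\Omega(n)$ choices.

Call $y\in V_j$ \emph{bad} if the vertices of $K\cap I_{1-j}$ whose images are not adjacent to $y$ have total degree more than $n/10$. By Lemma~\ref{lem:azuma} and \eqref{eq:r}, we may assume that at most $r$ vertices are bad. Delete the free bad vertices, and add isolated vertices to each $I_j$ until $|I_j|=|V_j|$.

Among the bijections that extend our embedding and map each $I_j$ to $V_j$, take one that sends the fewest edges to non-edges. Suppose some edge is sent to a non-edge. It has an end $v\in I_j\setminus K$; let $y$ be the image of $v$. At most $\sqrt\mu n$ vertices $v'\in I_j\setminus K$ have an image that misses the image of some neighbour of $v$. At most $n/10+\sqrt\mu n$ of them have a neighbour whose image misses $y$. Exchanging the image of $v$ with that of any other $v'\in I_j\setminus K$ gives a better bijection, a contradiction.
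\end{proof}

\begin{proposition}\label{prop:even}
The tree $T$ is not even.
\end{proposition}

\begin{proof}
Suppose it is. By \ref{S4} we have a grid. By Lemma~\ref{lem:limbs}(ii), some $T-z$ splits into two limbs of weight at most $3/4$, and their classes have weight $\lesssim3/8$. If a vertex had $\Omega(n)$ neighbours of one colour in both lines of that colour, we could put $z$ there and greedily embed one limb in each line. So there is no such vertex, and we can extend the grid to cover $V(G)$.

By symmetry and \eqref{eq:N}, we may assume that row $0$ and column $0$ each have at least $n+4r$ vertices, and that $V_{00}$ spans $\Omega(n^2)$ red edges.

Suppose that $t_2\le|V_{00}|-r$. Let $I_1$ consist of the $\min\{t_1,|V_{01}|-r\}$ vertices of largest degree in class~1, and let $I_0$ be the rest of $T$. Then $|I_0|\le|V_{00}|-r$, and $I_0$ spans $o(n)$ edges. Lemma~\ref{lem:dense}(a) gives a red copy of $T$.

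So $t_2>|V_{00}|-r$. Let the largest part have $m+h$ vertices. Then $h\ge1$ because $m<N/4$, and $h=o(n)$. Every part has at least $N-3(m+h)\ge n/2+2r-4h$ vertices. Hence $t_2>n/2-4h$ and $t_1<n/2+4h$. Take a vertex $y$ in the part that shares no line with the largest part. It has at least $h$ neighbours in the largest part, and at least $h/2$ of them have the same colour, say $\chi$.

By Lemma~\ref{lem:limbs}(ii), take a limb of weight at least $1/10$, at some vertex $z$, whose branches have weight $\lesssim1/10$. Its branches in which a given class makes up less than a third form a limb. Since $T$ is even, that limb has weight $\approx0$. Discard these branches for both classes. At most $\Delta$ branches remain, of total order at least $n/11$. The largest $\lceil h/2\rceil$ of them have total order at least $\min\{1,h/2\Delta\}\,n/11\ge24h$.

So at most $\lceil h/2\rceil$ branches at $z$ form a limb $F$ with $24h\le|F|\le n/9$ that has at least $8h$ vertices in each class. Both classes of $T-F$ have at most $n/2-4h$ vertices. By Lemma~\ref{lem:dense}(b), embed $T-F$ in the line of colour $\chi$ containing $y$, with $z$ at $y$. Embed $F$ greedily in the other line, starting at the neighbours of $y$ found above. This contradicts \eqref{star}.
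\end{proof}

\section{Proof of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, there is a sequence of counterexamples with $n\to\infty$ and $\Delta=o(n/\log(2N/s))$. We may assume that $s=o(n)$. Otherwise, attach a path to a leaf of $T$ so that the new value of $s$ is $\sqrt{\Delta N}+O(1)$. The condition on $\Delta$ survives, because $\Delta\log(N/\Delta)=o(N)$. Now \eqref{star} holds, and \eqref{eq:r} and \eqref{eq:N} hold with $r=\lfloor(s-1)/8\rfloor$. By Proposition~\ref{prop:even}, $T$ is not even. We consider the two alternatives in \ref{S2}.

Suppose $\alpha_0+\alpha_1>3/2$, so that both numbers exceed $1/2$. Let $\xi>0$ be a small constant, and let $A_i$ be the set of vertices of $U_i$ with at least $(\alpha_i-\xi)n$ red neighbours. For a small enough constant $\theta\le\xi$, Proposition~\ref{prop:absorb} applies in red to $U_i$, $W_i$ and $A_i$. It gives sets $Z_0,Z_1$ with $|Z_0|+|Z_1|\le2(n+r-1)<N$.

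Take a vertex $x$ in neither set. There are $a_i\in A_i$ such that $x$ has fewer than $\theta n$ red neighbours in $\G_{\rm red}(a_i)\cap W_i$, for $i=0,1$. So $x$ has blue degree $\gtrsim\alpha_0+\alpha_1-1/2-4\xi$. Since $\xi$ was arbitrary, the maximum blue degree is $\gtrsim\alpha_0+\alpha_1-1/2>1$. This contradicts Proposition~\ref{prop:hub}.

Suppose instead that all vertices of the sides have degree $\approx3/4$ in each colour. The same argument, with $A_i=U_i$ and $\theta=1/100$, gives a vertex $x$ of red degree $\lesssim1/4+\theta$ into each $W_i$. By Proposition~\ref{prop:hub}, $x$ has blue degree $\lesssim1$. So it has $\Omega(n)$ red neighbours in both $W_0$ and $W_1$.

By Lemma~\ref{lem:limbs}(i), some $T-z$ splits into two limbs of order at most $2n/3$. Put $z$ at $x$, and embed the limbs greedily in red, starting in $W_0$ and $W_1$ respectively. If $W_i=U_i$, the two limbs use different sides. Otherwise $T$ is lopsided by \ref{S3}, and the vertices of class~1 in the two limbs use different sides. As red degrees are $\approx3/4$, the embedding succeeds, a contradiction.
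\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take a sequence of counterexamples with $\Delta$ fixed and $N\ge(2-o(1))n$. By Theorem~\ref{thm:main}, $N\le2n-2$. So \eqref{star} holds, and \ref{S4} gives a grid.

Say that a vertex $u$ of $G$ is \emph{attached} to a part in a colour if it has at least $n/20$ neighbours of that colour there. Let $v$ lie in a part. An edge $vu$ of colour $\chi$ is \emph{crossing for $v$} if $u$ is attached in colour $\chi$ to a part of the line of $\chi$ that does not contain $v$. For each $u$ and each part $P$, let $\phi(u,P)$ be the proportion of $v\in P$ such that $vu$ is either not an edge or crossing for $v$.

We claim that $\sum_P\phi(u,P)\ge1$. If $u$ is attached in red to row $i$ and in blue to column $j$, then $\phi(u,V_{1-i,1-j})=1$. Otherwise $u$ is attached to no part in one of the colours. It is then attached to both lines in the other colour, and the sum exceeds $3$.

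Now sum over all $u$. Each $v$ has at most $N/4-2000\Delta$ non-neighbours, counting itself. So in some part the average number of crossing edges per vertex is at least $2000\Delta$. A quarter of these edges have the same colour and the same part of attachment. By symmetry, there are $500\Delta|V_{00}|$ blue edges from $V_{00}$ to vertices attached in blue to a fixed part $P$ of column~$1$. These vertices lie outside column~$0$. So the edges contain a bipartite graph $H$ of minimum degree at least $100\Delta$.

Take $T_1$ and $C$ from Lemma~\ref{lem:cut}. The edges of $T_1$ meeting $C$ form a forest with at most $60\Delta$ vertices. Embed it in $H$, with class~1 in $V_{00}$. Embed the rest of $T_1$ greedily, with class~1 in $V_{00}$ and class~2 in $V_{10}$. This is possible because each of these vertices has at most $\Delta$ neighbours, none of them in $C$. Finally, embed $T-T_1$ greedily in column~$1$, starting in $P$. All four classes involved have weight $\prec1/2$, so we obtain a blue copy of $T$, a contradiction.
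\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Take a sequence of counterexamples with $\gamma$ fixed and $\Delta=o(n/\log n)$. Then \eqref{star} holds, and \eqref{eq:r} holds with $r=0$. Every vertex has degree $\gtrsim1/2+\gamma$ into each side. By \ref{S1}, a vertex of $U_i$ has red degree $\gtrsim1/2+\gamma$ into $W_i$, and blue degree $\gtrsim1/2+\gamma$ into $W_{1-i}$. One of the colours, say $\chi$, thus joins the two sides with minimum degree $\succ1/2$. By Lemma~\ref{lem:bip}(ii), $T$ is lopsided.

Suppose that a vertex $x$ has $\Omega(n)$ neighbours of one colour in both sides. Work in that colour in a reduced graph of $(U_0\cup U_1)\setminus\{x\}$. For every cluster $y$, the set $\G^2(y)$ contains all the clusters in the side of $y$. The set $S=\G(x)$ meets both sides, and $\G(S)$ has weight $\succ1/2$ in each. Split some $T-z$ into two limbs of order at most $2n/3$, and label their vertices of class~1 by clusters in different sides. This contradicts Lemma~\ref{lem:bins}.

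So, apart from $o(n)$ edges, every vertex sends one colour to one side and the other colour to the other side. Hence, for some side $W$, at least $n-1\ge t_1$ vertices have degree $\gtrsim1/2+\gamma$ into $W$ in colour $\chi$. None of these vertices lies in $W$. Each has at least $\gamma n$ common neighbours in $W$, in colour $\chi$, with every vertex of the other side $U$. This contradicts Proposition~\ref{prop:absorb} with $A=U$ and $\theta=\gamma/4$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph*{The constant in Theorem~\ref{thm:main}.}
We have determined the order of the largest admissible maximum degree, but not the constant. Our argument by contradiction gives no explicit value of $c$.

\begin{question}
What is the supremum of the constants $c$ for which Theorem~\ref{thm:KPS} holds with $\Delta=cn/\log n$?
\end{question}

\paragraph*{Hosts on $2n-2$ vertices.}
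Theorem~\ref{thm:linear} is proved only for fixed $\Delta$, while Theorem~\ref{thm:slack} needs a linear error term in the minimum degree. One statement might contain both.

\begin{question}
Are there $C,c>0$ such that $G\to T$ whenever $|G|=2n-2$, $\delta(G)\ge3|G|/4+C\Delta(T)$, and $T$ is an $n$-vertex tree with $\Delta(T)\le cn/\log n$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BKLL} J. Balogh, A. Kostochka, M. Lavrov and X. Liu. Monochromatic paths and cycles in 2-edge-coloured graphs with large minimum degree. \emph{Combin. Probab. Comput.} 31 (2022), 109--122.
\bibitem{BLSSW} F. S. Benevides, T. \L uczak, A. Scott, J. Skokan and M. White. Monochromatic cycles in 2-coloured graphs. \emph{Combin. Probab. Comput.} 21 (2012), 57--87.
\bibitem{BPS} G. Besomi, M. Pavez-Sign\'e and M. Stein. Degree conditions for embedding trees. \emph{SIAM J. Discrete Math.} 33 (2019), 1521--1555.
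\bibitem{BMPP} J. B\"ottcher, R. Montgomery, O. Parczyk and Y. Person. Embedding spanning bounded degree graphs in randomly perturbed graphs. \emph{Mathematika} 66 (2020), 422--447.
\bibitem{BE} S. A. Burr and P. Erd\H{o}s. Extremal Ramsey theory for graphs. \emph{Utilitas Math.} 9 (1976), 247--258.
\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy. Star versus two stripes Ramsey numbers and a conjecture of Schelp. \emph{Combin. Probab. Comput.} 21 (2012), 179--186.
\bibitem{HLT} P. E. Haxell, T. \L uczak and P. W. Tingley. Ramsey numbers for trees of small maximum degree. \emph{Combinatorica} 22 (2002), 287--320.
\bibitem{HP} J. Hladk\'y and D. Piguet. Loebl--Koml\'os--S\'os conjecture: dense case. \emph{J. Combin. Theory Ser. B} 116 (2016), 123--190.
\bibitem{KM} A. Kathapurkar and R. Montgomery. Spanning trees in dense directed graphs. \emph{J. Combin. Theory Ser. B} 156 (2022), 223--249.
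\bibitem{KPS} J. Katz, M. Pavez-Sign\'e and J. Skokan. A degree version of the Burr--Erd\H{o}s conjecture on trees. arXiv:2606.02389, 2026.
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi. Spanning trees in dense graphs. \emph{Combin. Probab. Comput.} 10 (2001), 397--416.
\bibitem{KS} J. Koml\'os and M. Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, Bolyai Soc. Math. Stud. 2 (1996), 295--352.
\bibitem{LNS} H. Li, V. Nikiforov and R. H. Schelp. A new class of Ramsey--Tur\'an problems. \emph{Discrete Math.} 310 (2010), 3579--3583.
\bibitem{Luczak} T. \L uczak. $R(C_n,C_n,C_n)\le(4+o(1))n$. \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.
\bibitem{MPY} R. Montgomery, M. Pavez-Sign\'e and J. Yan. Ramsey numbers of trees. arXiv:2509.07934, 2025.
\bibitem{RS} O. Riordan and A. Scott. A short proof of the Erd\H{o}s--S\'os Conjecture. arXiv:2609.15893, 2026.
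\bibitem{SS} N. Sauer and J. Spencer. Edge disjoint placement of graphs. \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.
\bibitem{Schelp} R. H. Schelp. Some Ramsey--Tur\'an type problems and related questions. \emph{Discrete Math.} 312 (2012), 2158--2161.
\bibitem{Zhao} Y. Zhao. Proof of the $(n/2-n/2-n/2)$ conjecture for large $n$. \emph{Electron. J. Combin.} 18 (2011), Paper 27.
\end{thebibliography}
\end{document}
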